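\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\EE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{No arbitrage and lexicographic martingale measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $\R^d$-valued semimartingale we prove that the absence
of arbitrage, for investors who may discard money while trading, is
equivalent to the existence of a lexicographic martingale measure.
This is a well-ordered family of absolutely continuous measures, each of
which makes the price a $\sigma$-martingale once the preceding densities
have vanished. Under a Feller-type condition on the small jumps the same
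criterion describes the classical no-arbitrage property. Without it the
criterion fails: we construct a bounded process with the classical
no-arbitrage property which has no absolutely continuous martingale measure
on any stochastic interval of its lifetime. The example also settles a
question of Rokhlin and Schachermayer on lower bounds of densities.
\end{abstract}
\maketitle

\section{Introduction}
Let $S=(S_t)_{t\ge0}$ be an $\R^d$-valued semimartingale on a space
$(\Omega,\F,(\F_t),\PP)$ satisfying the usual conditions, with $\F_0$
trivial and $\F=\F_\infty$. A finite horizon is obtained by stopping $S$.
An $S$-integrable process $H$ is called admissible if the integral
$H\cdot S$ is bounded from below by a constant. Denote by $C$ the cone of
those $x\in L^\infty$ which are dominated by a limit $(H\cdot S)_\infty$
with admissible $H$. The classical no-arbitrage condition reads
\begin{equation}\label{NA}
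C\cap L^\infty_+=\{0\}.
\end{equation}

In finite discrete time \eqref{NA} holds if and only if there is an
equivalent martingale measure \cite{DMW90}. In general it is too weak for
this. The theorems of Schachermayer \cite{S94} and of Delbaen and
Schachermayer \cite{DS94,DS98} therefore also exclude sequences of
strategies which approach an arbitrage. We return to the original notion
and ask:
\begin{itemize}
\item[\bf(N)] Which property of martingale measures expresses the
absence of arbitrage itself? In particular, does \eqref{NA} imply that
the polar of $C$ in $L^1$ contains a non-zero element?
\end{itemize}

For continuous $S$ the answer is known. Levental and Skorohod \cite{LS95}
gave a criterion for complete Brownian models. Delbaen and Schachermayer
\cite{DS95} proved that \eqref{NA} yields an absolutely continuous local
martingale measure. Kabanov and Stricker \cite{KS05} and Strasser
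\cite{St05} showed that, on a finite horizon, \eqref{NA} is equivalent to
the existence of such a measure, equivalent to $\PP$ on $\F_\sigma$, for
the process started at any stopping time $\sigma$. See \cite{CU24} for a
recent account. As noted in \cite{St05}, the existence argument of
\cite{KS05} reaches beyond continuous paths. For general semimartingales,
however, we know of neither a criterion nor a counterexample.

The question also underlies the note of Rokhlin and Schachermayer
\cite{RS06}. Assuming only \eqref{NA}, they determine when $f\in L^1$ has
a majorant in the polar of a cone, taken either in $(L^\infty)^*$ or in
$L^1$, and they ask whether the two cases can differ for finitely many
assets. Rokhlin \cite{R08} showed that they do not differ for bounded
prices in finite discrete time and strictly positive $f$.

Our answer to {\bf(N)} has three parts. First, let investors throw money
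away while they trade, so that the budget equation $dX=H\,dS$ becomes the
inequality $dX\le H\,dS$. Then, for every semimartingale, the absence of
arbitrage is equivalent to the existence of a lexicographic martingale
measure (Theorem 1). Such an object is a countable well-ordered family
$\QQ_0,\QQ_1,\dots$ of absolutely continuous measures. Families with one
member are exactly the equivalent $\sigma$-martingale measures, and no
countable ordinal bounds the length needed in general (Example 3).

Secondly, free disposal makes no difference if the small jumps of $S$
satisfy a condition of Feller's type (Theorem 2). This characterizes
\eqref{NA} for continuous processes, for discrete time with infinite
horizon, for jumps of finite activity, and for models driven by stable or
tempered stable noise with arbitrary predictable coefficients.

Thirdly, free disposal cannot be dropped in general. A truncated gamma
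subordinator minus a deterministic function, suitably stopped, satisfies
\eqref{NA}, while the polar of $C$ in $L^1$ is $\{0\}$ (Example 1). So the
theorem of \cite{DS95} fails for bounded processes with jumps. The same
example shows that \eqref{NA} cannot be decided from the absolutely
continuous martingale measures on stochastic intervals. It also gives a
positive answer to the question of \cite{RS06} with a single asset
(Example 2).

\section{Answer to the question (N)}
We use the stochastic calculus of \cite{JS03}. Stochastic intervals are
subsets of $\Omega\times\R_+$. Recall that a predictable $H$ is
$S$-integrable exactly when the integrals $(HI_{\{|H|\le n\}})\cdot S$
converge in the semimartingale topology. The process $S$ is a
$\sigma$-martingale if $I_{D_n}\cdot S$ are local martingales for some
predictable sets $D_n\uparrow\Omega\times\R_+$. Under a measure
$\QQ\ll\PP$ we complete the filtration. This adds no predictable
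processes, up to $\QQ$-indistinguishability, and $\PP$-integrals remain
versions of $\QQ$-integrals.

Let $X$ be a semimartingale with $X_0=0$ and let $H$ be predictable. We
write $dX\le H\,dS$ if all the processes
\begin{equation}\label{budget}
(HI_{\{|H|\le n\}})\cdot S-I_{\{|H|\le n\}}\cdot X,\qquad n\ge1,
\end{equation}
are non-decreasing. For $S$-integrable $H$ this says that $X=H\cdot S-U$,
where the non-decreasing process $U$ counts the money discarded or consumed.
Definition \eqref{budget} also admits the case in which gross gains and
consumption are both infinite and only the wealth $X$ is finite. We call
$X$ an \emph{arbitrage with free disposal} if $dX\le H\,dS$ for some $H$,
$X$ is bounded from below by a constant, and the limit $X_\infty$ exists,
is non-negative and is not a.s.\ zero.

For a probability $\QQ\ll\PP$ with density process $Z$ put
$\tau(\QQ)=\inf\{t:Z_t=0\}$. We call $\QQ$ \emph{regular} if $Z$ does not
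jump to zero, that is, $Z_{\tau(\QQ)-}=0$ on $\{\tau(\QQ)<\infty\}$. In this
case $\tau(\QQ)$ is predictable. A family $(\QQ_\alpha)_{\alpha<\kappa}$ of
regular measures, where $\kappa$ is a countable ordinal, is a
\emph{lexicographic martingale measure} of length $\kappa$ if
\begin{itemize}
\item[(a)] an event which is null for every $\QQ_\alpha$ is null for $\PP$;
\item[(b)] for each $\alpha$ the process
$$S^{(\alpha)}=I_{[\sigma_\alpha,\infty)}\cdot S,\qquad
\sigma_\alpha=\sup_{\beta<\alpha}\tau(\QQ_\beta),\quad\sigma_0=0,$$
is a $\sigma$-martingale under $\QQ_\alpha$.
\end{itemize}
The times $\sigma_\alpha$ are predictable, and the jump of $S$ at
$\sigma_\alpha$ belongs to $S^{(\alpha)}$. The name is borrowed from
decision theory \cite{BBD91}. Densities which are restarted after reaching
zero appear in quadratic hedging \cite{CKS98,CC25}. For the role of
regularity in absolutely continuous changes of measure see \cite{Fo13}.

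For a predictable set $D$ let $\X(D)$ consist of the processes
$X=1+H\cdot S$ with $H=0$ outside $D$, $X>0$ and $X_->0$. This set is convex
and stable under stopping. We call $D$ \emph{viable} if
$\{\sup_tX_t:X\in\X(D)\}$ is bounded in probability. This is the condition
of no unbounded profit with bounded risk for $I_D\cdot S$. Every
$X\in\X:=\X(\Omega\times\R_+)$ is a stochastic exponential
$\mathcal E(p\cdot S)$, and
\begin{equation}\label{prod}
X=X[D]\,X[D^c],\qquad
X[D]:=\mathcal E(pI_D\cdot S)=\exp(I_D\cdot\log X)\in\X(D).
\end{equation}
Hence finite unions of viable sets are viable. So are their predictable
subsets. We say that $S$ is \emph{viable on the right} if for every
stopping time $\sigma$ with $\PP(\sigma<\infty)>0$ there is a stopping time
$\rho\ge\sigma$ such that $\PP(\rho>\sigma)>0$ and $(\sigma,\rho]$ is viable.

\begin{teo}
For any $\R^d$-valued semimartingale $S$ the following conditions are
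equivalent:
\begin{itemize}
\item[(i)] there is no arbitrage with free disposal;
\item[(ii)] $S$ satisfies \eqref{NA} and is viable on the right;
\item[(iii)] there exists a lexicographic martingale measure.
\end{itemize}
\end{teo}

Write the second and third characteristics of $S$ as $c_t\,dA_t$ and
$F_t(dx)\,dA_t$, where $A$ is a predictable increasing process.

\begin{teo}
Suppose that there are non-negative predictable processes $\lambda$ and
$\gamma$, with $\lambda\cdot A$ finite and $\gamma$ locally bounded, such
that $d\PP\,dA$-a.e.
\begin{equation}\label{feller}
F(|p^\top x|>1)\le\lambda+\gamma\Bigl(p^\top cp+
\int_{\{|p^\top x|\le1\}}(p^\top x)^2\,F(dx)\Bigr),\qquad p\in\R^d.
\end{equation}
Then \eqref{NA} is equivalent to the conditions of Theorem 1.
\end{teo}

Inequality \eqref{feller} is a form of Feller's condition of stochastic
compactness \cite{F67}. It holds for continuous processes. It holds with
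$\lambda=F(\R^d)$ in discrete time and for jumps of finite activity. It
holds with $\lambda=F(|x|>1)$ if $c$ is invertible and
$\|c^{-1}\|\int_{|x|\le1}|x|^2F(dx)$ is locally bounded. Finally, let $S$ be
a continuous semimartingale plus $\varphi\cdot L$, where $\varphi$ is any
integrable predictable matrix and $L$ is a L\'evy process with independent
components. If the L\'evy measures $\nu_j$ of the components have densities
comparable to $|x|^{-1-a_j}$ near zero, $0<a_j<2$, then
$$\nu_j(|x|>u)\le\mathrm{const}\,\Bigl(1+u^{-2}\int_{|x|\le u}x^2\,\nu_j(dx)\Bigr),
\qquad u>0,$$
and summation over $j$ gives \eqref{feller}. Example 1 concerns the
boundary case $a_j=0$.

We shall use three known results.
\begin{itemize}
\item[(A)] (\cite{DS94,DS98}) If \eqref{NA} holds and $\Omega\times\R_+$ is
viable, then $S$ has an equivalent $\sigma$-martingale measure. Moreover,
$x-a\in C$ whenever $x\in L^\infty$ and $\EE_\QQ x\le a$ for all such
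measures $\QQ$.
\item[(B)] (\cite{KK07}) If $D$ is viable, there is a unique $V\in\X(D)$,
the \emph{num\'eraire} of $D$, such that $X/V$ is a supermartingale for all
$X\in\X(D)$. (Prices are taken positive in \cite{KK07}, where it is also
explained that this is immaterial.)
\item[(C)] (\cite{BS99}) For a convex set $K\subset L^0_+$ there is an event
$B$ such that $\{yI_B:y\in K\}$ is bounded in probability, while for each
$\varepsilon>0$ some $y\in K$ satisfies
$\PP(B^c\cap\{y<1/\varepsilon\})<\varepsilon$.
\end{itemize}

The first lemma is a variant of a theorem of Ansel and Stricker \cite{AS94}.

\begin{lem}
Let $X$ be a semimartingale with $X_0=0$ and $X\ge-a$ for a constant $a$.
Suppose that, for some predictable sets $D_n\uparrow\Omega\times\R_+$, each
$X^n=I_{D_n}\cdot X$ is a local martingale minus a non-decreasing process.
Then $X$ is a supermartingale.
\end{lem}

\begin{proof}
Passing to a subsequence, we have $X^n\to X$ a.s.\ uniformly on compact
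intervals. Thus $T_k=\inf\{t:\sup_n|X^n_t|>k\}\to\infty$. Before $T_k$ all
$|X^n|$ and $|X|$ are at most $k$. Since $\Delta X^n=I_{D_n}\Delta X$, we get
$X^n\ge-a-2k$ on $[0,T_k]$. The local martingale part of $X^n$, stopped at
$T_k$, is then bounded from below, so it is a supermartingale. It follows
that $(X^n)^{T_k}$ is integrable and is a supermartingale. Apply Fatou's
lemma, first in $n$ and then in $k$.
\end{proof}

The proof of the next lemma adapts the analysis of the growth rate in
\cite{KK07}.

\begin{lem}
Assume \eqref{NA}.
\begin{itemize}
\item[(a)] There are viable sets $D_n\uparrow\Omega\times\R_+$.
\item[(b)] Let $D$ be predictable and let $\rho$ be a stopping time. If
$\{\sup_{t<\rho}X_t:X\in\X(D)\}$ is bounded in probability, then
$D\cap[0,\rho]$ is viable.
\end{itemize}
\end{lem}

\begin{proof}
(a) It suffices to cover $\Omega\times\R_+$ by countably many viable sets,
so we may assume that $S$ is stopped at a constant time. After an
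equivalent change of measure $S$ is special. Let $b,c,F$ be its drift and
its other characteristics relative to $A$ under the new measure. We may
take $A$ bounded and $\int(|x|^2\wedge|x|)\,F(dx)<\infty$.

Let $l_k(y)=\log(1+y)$ for $1+y\ge1/k$, and extend $l_k$ to the left by its
tangent. The functions
$$g_k(p)=p^\top b-\tfrac12p^\top cp+\int\bigl(l_k(p^\top x)-p^\top x\bigr)F(dx)$$
are finite and concave in $p$, vanish at $0$ and decrease in $k$. The sets
$G_k=\{\sup_pg_k(p)\le k\}$ are predictable.

Each $G_k$ is viable. Indeed, for $X\in\X(G_k)$ write
$(1+X)/2=\mathcal E(p\cdot S)$ with $p=0$ outside $G_k$, and put
$$L=p\cdot S-\tfrac12(p^\top cp)\cdot A+
\sum\bigl(l_k(p^\top\Delta S)-p^\top\Delta S\bigr)\ge\log\frac{1+X}2\ge-\log2.$$
On each set $\{|p|\le m\}$ the drift of $L$ is $g_k(p)\,dA\le k\,dA$. By
Lemma 1, $L-kA$ is a supermartingale. Its lower bound does not depend on
$X$, so the maximal inequality gives viability.

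On $G_0=(\bigcup_{k\ge1}G_k)^c$ we have $\sup_pg_k(p)=\infty$ for all $k$.
Fix a point of $G_0$ and let $N$ be the space of those $p$ for which
$p^\top b=0$, $cp=0$ and $p^\top x=0$ $F$-a.e. The functions $g_k$ are
invariant under shifts by $N$. So the closed convex sets
$\{p\in N^\perp:g_k(p)\ge0\}$ are unbounded. They decrease and contain $0$,
and hence contain a common ray $\R_+e$, $|e|=1$. Divide the inequality
$g_k(se)\ge0$ by $s$ and let $s\to\infty$. By monotone convergence, $ce=0$
and
$$e^\top b\ge\int\bigl((e^\top x)^++(k-1)(e^\top x)^-\bigr)F(dx),\qquad k\ge1.$$
Thus
$$e\notin N,\quad ce=0,\quad F(e^\top x<0)=0,\quad
e^\top b\ge\int e^\top x\,F(dx).$$
By measurable selection there is a bounded predictable $e$, vanishing
outside $G_0$, which has these properties $d\PP\,dA$-a.e.\ on $G_0$. Then
$$e\cdot S=\sum e^\top\Delta S+\Bigl(e^\top b-\int e^\top x\,F(dx)\Bigr)\cdot A$$
is the sum of two non-decreasing processes. By \eqref{NA} both vanish, so
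$e\in N$ a.e. Therefore $G_0$ is null, $I_{G_0}\cdot S=0$, and $G_0$ is
viable too.

(b) Let $X\in\X(D)$. On the event that $\rho<\infty$ and
$(\omega,\rho)\in D_n$, formula \eqref{prod} gives
$X_\rho=X[D_n]_\rho\,X[D_n^c]_{\rho-}$. For fixed $n$ both factors are
bounded in probability, uniformly in $X$. These events increase to
$\{\rho<\infty\}$.
\end{proof}

If viability on the right fails, wealth can be doubled in an arbitrarily
short time with probability close to one.

\begin{lem}
Assume \eqref{NA}, and let $\sigma$ be a stopping time at which viability
on the right fails. For all $h,\varepsilon>0$ there are $h'\in(0,h/2)$ and a
viable set $D\subset(\sigma+h',\sigma+h]$ whose num\'eraire $V$ satisfies
$\PP(\sigma<\infty,\ V_\infty<2)\le\varepsilon$.
\end{lem}

\begin{proof}
Put $J=(\sigma,\sigma+h]$ and let $B$ be the event given by (C) for
$\{X_\infty:X\in\X(J)\}$. Suppose that $B_0=B\cap\{\sigma<\infty\}$ is not
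null. Let $M_t=\PP(B_0|\F_t)$, choose $\delta>0$ with
$\PP(\sigma<\infty,\ M_\sigma>\delta)>0$, and put
$$\rho=(\sigma+h)\wedge\inf\{t\ge\sigma:M_t\le\delta\}.$$
Then $\PP(\rho>\sigma)>0$. For $X\in\X(J)$ and $T=\inf\{t:X_t>k\}$, $k\ge1$,
we have
$$\delta\,\PP(T<\rho)\le\PP(B_0\cap\{T<\rho\})\le\PP(B\cap\{X^T_\infty\ge k\}).$$
The last term tends to $0$ as $k\to\infty$, uniformly in $X$. By Lemma 2(b)
the interval $(\sigma,\rho]$ is viable, contrary to the choice of $\sigma$.

So $B_0$ is null, and by (C) some $X\in\X(J)$ satisfies
$\PP(\sigma<\infty,\ X_\infty<5/\varepsilon)<\varepsilon/2$. Let
$D=D_n\cap(\sigma+1/n,\sigma+h]$, with $D_n$ from Lemma 2(a). By
\eqref{prod} and dominated convergence, $X[D]_\infty\to X_\infty$ in
probability as $n\to\infty$. For large $n$ we thus have
$\PP(\sigma<\infty,\ X[D]_\infty<4/\varepsilon)<\varepsilon/2$. It remains to
note that $\PP(X[D]_\infty/V_\infty>2/\varepsilon)\le\varepsilon/2$ by (B).
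\end{proof}

The last lemma produces one member of the lexicographic family. As in the
continuous case \cite{DS95,LS95}, we condition on the event that wealth does
not explode, and use the exploding wealth as insurance against the
complementary event.

\begin{lem}
Assume condition {\rm(ii)} of Theorem 1. Then $S$ is a $\sigma$-martingale
under some regular $\QQ\ll\PP$, which is equivalent to $\PP$ on $\F_\rho$
for every stopping time $\rho$ such that $[0,\rho]$ is viable.
\end{lem}

\begin{proof}
\emph{Step 1: the maximal interval.} The family $\mathcal T$ of stopping
times $\rho$ with $[0,\rho]$ viable contains $0$ and is stable under
maxima. Let $\tau$ be its essential supremum. Choose $\tau_n\in\mathcal T$
with $\tau_n\uparrow\tau$, in such a way that $\bigcup_n\{\tau_n=\tau\}$ is
the essential union of the events $\{\rho=\tau\}$, $\rho\in\mathcal T$. Then
\begin{equation}\label{max}
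\PP(\rho\le\tau_n\text{ for some }n)=1,\qquad\rho\in\mathcal T.
\end{equation}
We have $\tau_n<\tau$ on $\{\tau<\infty\}$. Otherwise apply viability on the
right to the time $\sigma$ equal to $\tau_n$ on $\{\tau_n=\tau<\infty\}$ and
to $\infty$ elsewhere. The resulting viable interval
$[0,\tau_n]\cup(\sigma,\rho]$ ends after $\tau$ with positive probability,
which is impossible. Put
$$\Omega_0=\bigcup_n\{\tau_n=\infty\}.$$
Then $[0,\tau)=\bigcup_n[0,\tau_n]$, and outside $\Omega_0$ we have
$\tau_n<\tau$ for all $n$.

Call a process $X$ on $[0,\tau)$ a \emph{local gain} if there is a
predictable $H$ such that each $HI_{[0,\tau_n]}$ is $S$-integrable with
integral $X^{\tau_n}$. If $\theta$ is a stopping time with $\theta<\tau$
outside $\Omega_0$, then $X^\theta$ is an ordinary stochastic integral.
Indeed, the times equal to $\tau_n$ on $\{\tau_n<\theta\}$ and to $\infty$
elsewhere increase to $\infty$, and $HI_{[0,\theta]}$ is integrable up to
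each of them.

\emph{Step 2: explosion.} By uniqueness in (B), the num\'eraires of the
intervals $[0,\tau_n]$ are the stopped versions of one process $V$ on
$[0,\tau)$, and $V-1$ is a local gain. We claim that
\begin{equation}\label{expl}
\sup_{t<\tau}V_t=\infty\quad\text{outside }\Omega_0.
\end{equation}
Let $\rho=\tau\wedge\inf\{t<\tau:V_t>k\}$. For $X\in\X$ the maximal
inequality gives $\PP(\sup_{t<\tau}X_t/V_t>m)\le1/m$. So the variables
$\sup_{t<\rho}X_t$ are bounded in probability, and $\rho\in\mathcal T$ by
Lemma 2(b). By \eqref{max}, $\rho<\tau$ outside $\Omega_0$. As $k$ is
arbitrary, \eqref{expl} follows.

\emph{Step 3: insurance.} Let $\rho\le\tau_m$ be a stopping time and let
$B\in\F_\rho$, $B\subset\{\rho<\infty\}$. Let $X$ be a local gain, bounded
from below by a constant, which vanishes on $[0,\rho]$ and outside $B$.
Suppose that on $B\cap\Omega_0$ the limit $X_\infty$ exists and is at least
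a constant $2\delta>0$. We claim that $\PP(B)=0$.

The local gain $Y=X+\delta I_B(V/V_\rho-1)I_{(\rho,\tau)}$ is bounded from
below. On $B$ it exceeds $\delta/2$ before $\tau$: on $B\cap\Omega_0$
because $\liminf_{t\to\infty}Y_t\ge\delta$, and on $B\setminus\Omega_0$ by
\eqref{expl}. Let $\theta=\inf\{t:Y_t>\delta/2\}$ on $B$ and $\theta=\rho$
elsewhere. By Step 1, $Y^\theta$ is an admissible integral, and its terminal
value is at least $\delta I_B/2$. The claim follows from \eqref{NA}.

\emph{Step 4: conditioning.} Apply Step 3 with $X=0$, $\rho=\tau_m$ and
$B=\{\PP(\Omega_0|\F_{\tau_m})=0\}$. We find that $\PP(\Omega_0)>0$ and
that $\PP'=\PP(\,\cdot\,|\Omega_0)$ is equivalent to $\PP$ on every
$\F_{\tau_m}$. Integrals against $S^{\tau_m}$ are $\F_{\tau_m}$-measurable,
so $S^{\tau_m}$ has the same integrands and the same integrals under $\PP$
and $\PP'$. Hence every $\PP'$-integral $X\ge-1$ extends to a local gain
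with $X\ge-1$ $\PP$-a.s.

Since $[0,\tau_m]$ is viable and $\PP'(\tau_m=\infty)\to1$, the set
$\Omega\times\R_+$ is viable under $\PP'$. Condition \eqref{NA} also holds
under $\PP'$. Indeed, let $X$ be as above with $X_\infty\ge0$ on $\Omega_0$.
Apply Step 3 to $\rho=t\wedge\tau_m$, $B=\{X_\rho\le-2\delta\}$ and the local
gain $I_B(X-X^\rho)$. As $t,m,\delta$ are arbitrary, $X\ge0$ on $[0,\tau)$.
Now \eqref{NA} gives $X_{\tau_m}=0$ for all $m$, that is, $X_\infty=0$ on
$\Omega_0$.

By (A) there is a $\sigma$-martingale measure $\QQ\sim\PP'$. Its density
process $Z$ relative to $\PP$ satisfies $Z_{\tau_n}>0$ for all $n$. By
\eqref{max}, $Z_\rho>0$ for $\rho\in\mathcal T$. Since $\Omega_0$ belongs to
$\bigvee_n\F_{\tau_n}$, both $\lim_nZ_{\tau_n}$ and $Z_\tau$ vanish outside
$\Omega_0$. Thus $\tau(\QQ)=\tau$ and $\QQ$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem 1]
(iii) $\Longrightarrow$ (i). Let $X$ be bounded from below, with
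$dX\le H\,dS$ and $X_\infty\ge0$. By (a) it suffices to show that $X=0$
$\QQ_\alpha$-a.s.\ for every $\alpha$. Suppose this is true for all
$\beta<\alpha$. Then $X=0$ on $[0,\tau(\QQ_\beta))$ $\PP$-a.s., and so $X=0$
on $[0,\sigma_\alpha)$. Therefore $X=I_{[\sigma_\alpha,\infty)}\cdot X$ and
$dX\le H\,dS^{(\alpha)}$. Take predictable $D_n\uparrow\Omega\times\R_+$ such
that $I_{D_n}\cdot S^{(\alpha)}$ are local $\QQ_\alpha$-martingales.
Lemma 1, with the sets $D_n\cap\{|H|\le n\}$, shows that $X$ is a
$\QQ_\alpha$-supermartingale. Since $X_0=0$, $X_\infty\ge0$ and $X$ is
bounded from below, $X=0$ $\QQ_\alpha$-a.s.

(ii) $\Longrightarrow$ (iii). Suppose that regular measures $\QQ_\beta$,
$\beta<\alpha$, have been constructed, where $\alpha$ is countable. If
$\sigma_\alpha=\infty$ a.s., put $\QQ_\alpha=\PP$ and stop. Otherwise note
that $S^{(\alpha)}$ inherits (ii) from $S$. It vanishes before
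$\sigma_\alpha$, so $[0,\sigma_\alpha]$ is viable for $S^{(\alpha)}$ by
Lemma 2(b). Lemma 4 gives a regular $\sigma$-martingale measure $\QQ_\alpha$
for $S^{(\alpha)}$ with $\tau(\QQ_\alpha)>\sigma_\alpha$ on
$\{\sigma_\alpha<\infty\}$. The numbers $\EE e^{-\sigma_\alpha}$ decrease
strictly along the construction, which therefore stops at a countable
ordinal. The family obtained satisfies (a) and (b).

(i) $\Longrightarrow$ (ii). Clearly (i) implies \eqref{NA}. Suppose that
viability on the right fails at $\sigma$. We build a wealth process which
leaves zero by doubling infinitely often just after $\sigma$, and which
discards the excessive part of each overshoot.

By Lemma 3 there are $h_n\downarrow0$ and viable subsets of the disjoint
intervals $J_n=(\sigma+h_{n+1},\sigma+h_n]$ whose num\'eraires $V^n$ satisfy
$$\PP(\sigma<\infty,\ T_n=\infty)\le2^{-n},\qquad T_n=\inf\{t:V^n_t\ge2\}.$$
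Stop $V^n$ at $T_n$, keeping the notation, and write $V^n=1+H^n\cdot S$ with
$H^n=0$ outside $J_n$. Let $\psi(y)=1/y$ for $y\ge1/2$ and $\psi(y)=4-4y$ for
$0\le y\le1/2$. This function is convex and decreasing, and $1/V^n$ is a
supermartingale. So
$$Y^n=\psi(1/V^n)$$
is a submartingale with values in $(0,4)$. It coincides with $V^n$ before
$T_n$, and $2\le Y^n_{T_n}\le V^n_{T_n}$ on $\{T_n<\infty\}$. In particular,
$V^n-Y^n$ is non-decreasing. Put
$$E_n=\bigcap_{m>n}\{T_m<\infty\},\qquad
X=\sum_{n\ge1}2^{-n}I_{E_n}(Y^n-1),\qquad
H=\sum_{n\ge1}2^{-n}I_{E_n}H^n.$$
Since $E_n\in\F_{\sigma+h_{n+1}}$, the process $H$ is predictable and $X$ is
a uniformly convergent sum of submartingales. Hence $X$ is a bounded
submartingale, and in particular a semimartingale. The $n$-th term of $X$
equals $I_{J_n}\cdot X$. By dominated convergence,
\begin{equation}\label{disp}
(HI_{\{|H|\le k\}})\cdot S-I_{\{|H|\le k\}}\cdot X
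=\sum_{n\ge1}2^{-n}I_{E_n}\bigl(I_{\{|H|\le k\}}\cdot(V^n-Y^n)\bigr),
\end{equation}
so $dX\le H\,dS$. On $E_n$ and for $t\in J_n$ we have
$$X_t\ge\sum_{m>n}2^{-m}+2^{-n}(Y^n_t-1)=2^{-n}Y^n_t>0,$$
while outside $E_n$ the process $X$ does not move after $\sigma+h_{n+1}$.
By the Borel--Cantelli lemma, $E_n\uparrow\{\sigma<\infty\}$ a.s. Thus
$X\ge0$ and $X_\infty>0$ on $\{\sigma<\infty\}$, which contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem 2]
Assume \eqref{NA}. We must show that $S$ is viable on the right. This
property passes to $S$ from the stopped processes $S^{R_k}$,
$R_k\uparrow\infty$: apply it to the restriction of $\sigma$ to
$\{\sigma<R_k\}$. So we may take $\gamma$ constant. Suppose that the
property fails, and keep the notation of the last proof. We show that only a
finite amount of money has been discarded.

Put $q(p)=p^\top cp+\int((p^\top x)^2\wedge1)\,F(dx)$. For fixed $p$ the
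function $\phi(y)=q(p/y)$, $y\ge1$, is locally absolutely continuous, and
$$\phi(y)=F(|p^\top x|>y)+K(y),\qquad\phi'(y)=-2K(y)/y\ \text{ a.e.},$$
where $K(y)$ is the bracket in \eqref{feller} evaluated at $p/y$. By
\eqref{feller}, $\phi-\lambda\le(1+\gamma)K$. So $y^r(\phi(y)-\lambda)$ is
non-increasing for $r=2/(1+\gamma)$, and
\begin{equation}\label{tail}
F(|p^\top x|>y)\le\lambda+y^{-r}q(p),\qquad y\ge1.
\end{equation}

Since $Y^n$ is a non-negative bounded submartingale,
$\EE[Y^n,Y^n]_\infty\le\EE(Y^n_\infty)^2\le16$. The processes $V^n$ and $Y^n$
differ by one jump. Hence
$$\EE\int q(H^n)\,dA=\EE\Bigl([V^n,V^n]^c_\infty+
\sum(\Delta V^n)^2\wedge1\Bigr)\le17.$$
Count the pairs $(n,t)$ with $|\Delta V^n_t|>2^{n/2}$. By \eqref{tail}, and
because the intervals $J_n$ are disjoint, the compensator of this count has
total mass at most
$$\int_{(\sigma,\sigma+h_1]}\lambda\,dA+\sum_n2^{-rn/2}\int q(H^n)\,dA<\infty
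\quad\text{a.s.}$$
So the count is a.s.\ finite, and $V^n_\infty\le2+2^{n/2}$ for all large $n$.
The non-decreasing process $U=\sum_n2^{-n}I_{E_n}(V^n-Y^n)$ is therefore
finite. By \eqref{disp},
$(HI_{\{|H|\le k\}})\cdot S=I_{\{|H|\le k\}}\cdot(X+U)$, which converges to
$X+U$ in the semimartingale topology. Thus $H$ is $S$-integrable and
$H\cdot S\ge X\ge0$. This contradicts \eqref{NA}.
\end{proof}

Lemma 4, applied to $S-S^\sigma$, supplies the measures which appear in the
criterion of \cite{KS05,St05}. In discrete time one measure is enough, and
we obtain the theorem of \cite{DMW90} for an infinite horizon in the
following form.

\begin{cor}
An adapted $\R^d$-valued sequence $(S_n)_{n=0}^\infty$ satisfies \eqref{NA}
if and only if it is a martingale under some $\QQ\ll\PP$ which is equivalent
to $\PP$ on every $\F_n$.
\end{cor}

\begin{proof}
If such a $\QQ$ exists, then $(\QQ,\PP)$ is a lexicographic martingale
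measure. Conversely, assume \eqref{NA}. By Theorem 2 we may use Lemma 4. All
intervals $[0,n]$ are viable, by induction and Lemma 2(b). So we get a
$\sigma$-martingale measure which is equivalent to $\PP$ on every $\F_n$. In
discrete time a $\sigma$-martingale is a local martingale, and a local
martingale becomes a martingale after an equivalent change of measure
\cite{K08}.
\end{proof}

The second corollary compares the two polars of $C$. Let $\mathcal M$ be the
set of all $\sigma$-martingale measures $\QQ\ll\PP$ for $S$. By Lemma 1
their densities lie in the polar of $C$. We recall from
\cite[Corollary 1]{RS06} that, under \eqref{NA}, $f$ has a majorant in the
polar taken in $(L^\infty)^*$ if and only if $\EE(fx)$ is bounded from above
on $C_1=\{x\in C:x\ge-1\}$.

\begin{cor}
Under the conditions of Theorem 1 the following statements hold.
\begin{itemize}
\item[(a)] For every $x\in L^\infty$,
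$$\inf\{a\in\R:x-a\in C\}=\sup_{\QQ\in\mathcal M}\EE_\QQ x.$$
Consequently, the norm closure of $C$ is weak-star closed, and the polar of
$C$ in $L^1$ is weak-star dense in its polar in $(L^\infty)^*$.
\item[(b)] If $f\in L^1_+$ has a majorant in the polar taken in
$(L^\infty)^*$, then for each $\varepsilon>0$ there are $\QQ\in\mathcal M$
and $\delta>0$ with $\PP(d\QQ/d\PP\ge\delta f)>1-\varepsilon$.
\end{itemize}
\end{cor}

\begin{proof}
We use the objects from the proof of Lemma 4. On $\Omega_0$ the process $V$
has a finite limit, because the processes $1/V^{\tau_n}$ converge and the
intervals $[0,\tau_n]$ are viable.

(a) Let $a$ be the supremum. Clearly the infimum is at least $a$. By (A),
applied under $\PP'$, there is a local gain $X$, bounded from below, with
$X_\infty\ge x-a$ on $\Omega_0$. Stop $X+\varepsilon(V-1)$ when it first
exceeds $\|x-a\|_\infty$. By \eqref{expl} this happens before $\tau$ outside
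$\Omega_0$. We obtain an admissible integral with terminal value at least
$x-a-\varepsilon$. This proves the formula. It identifies the norm closure
of $C$ with $\{x:\EE_\QQ x\le0,\ \QQ\in\mathcal M\}$, and the bipolar theorem
gives the last assertion.

(b) Stopping $V$ when it exceeds $k$, we see that
$kI_{\Omega_0^c}-1\in C_1$ for all $k$. Hence $f=0$ outside $\Omega_0$. The
measure of Lemma 4 has a strictly positive density on $\Omega_0$, so any
small $\delta$ will do.
\end{proof}

\section{Examples}
We first show that \eqref{NA} alone may leave no martingale measure at all.
Arbitrarily large profits with bounded risk are available on every interval.
However, the jump sizes are so widely spread that any attempt to chain these
profits together produces an infinite gain, and is therefore not a
stochastic integral.

\vspace{0.7pc}
{\bf Example 1.} Write $|\cdot|$ for Lebesgue measure. Choose a Borel function
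$\ell:[0,1]\to[0,\infty)$ such that
\begin{equation}\label{ell}
\lim_{y\to\infty}y\,|\{\ell>y\}|=0,\qquad
\int_s^t\ell(v)\,dv=\infty\quad\text{for all }s<t.
\end{equation}
To construct one, let $\ell_0(t)=1/(t\log(e/t))$ on $(0,1]$ and $\ell_0=0$
elsewhere, and enumerate the rationals of $[0,1)$ as $(q_k)_{k\ge1}$. The
function $\ell(t)=\sup_k\ell_0(2^k(t-q_k))$ is integrable on no interval, and
$|\{\ell>y\}|\le|\{\ell_0>y\}|=o(1/y)$. Redefine it as $0$ on the null set
where it is infinite.

Let $\Gamma$ be a subordinator without drift, with L\'evy measure
$\nu(dx)=dx/x$ on $(0,1]$. Let $\xi$ be an independent standard exponential
time. Take the usual filtration generated by $\Gamma$ and
$I_{[\xi,\infty)}$, and put
$$b=e^{-\ell},\qquad T=1\wedge\xi\wedge\inf\{t:\Gamma_t>1\},\qquad
S_t=\Gamma_{t\wedge T}-\int_0^{t\wedge T}b(s)\,ds.$$
Then $T>0$ and $-1\le S\le2$.

\emph{There are no martingale measures.} Let $\sigma\le\rho\le T$ be stopping
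times. Let $N_n$ be the number of $t\in(\sigma,\rho]$ with $\ell(t)\le n$ and
$\Delta\Gamma_t>b(t)$. The bounded integrand
$H^n=b^{-1}I_{\{\ell\le n\}}I_{(\sigma,\rho]}$ satisfies
$$H^n\cdot S\ge-1,\qquad(H^n\cdot S)_\infty\ge N_n-1.$$
Jumps larger than $b(t)$ arrive with intensity $\nu((b(t),1])=\ell(t)$. By
\eqref{ell}, a.s.\ every rational interval contains infinitely many of them.
So $N_n\uparrow\infty$ on $\{\sigma<\rho\}$. If $I_{(\sigma,\rho]}\cdot S$ is a
$\sigma$-martingale under $\QQ\ll\PP$, then $\EE_\QQ N_n\le1$ by Lemma 1,
and hence
\begin{equation}\label{none}
\QQ(\sigma<\rho)=0.
\end{equation}
For $\sigma=0$, $\rho=T$ the elements $(N_n\wedge2)-1$ of $C$ increase to $1$.
As $C$ contains $-L^\infty_+$, its polar in $L^1$ is $\{0\}$.

\emph{Condition \eqref{NA} holds.} Let $X=H\cdot S$ be any stochastic
integral, with $H=0$ after $T$. For all $h\in\R$ and $0<u\le1$ the measure
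$\nu$ satisfies
\begin{equation}\label{spread}
\int_{\{|hx|\le u\}}|hx|\,\nu(dx)\le u,\qquad
\nu\{x:u<hx\le1\}\le\log(1/u).
\end{equation}
The process $X$ has finitely many jumps of modulus larger than $1$. So the
first inequality gives $\sum|H\Delta\Gamma|<\infty$. Then $H$ is integrable
against $\Gamma$, hence also against $b\,dt$, and $X$ is a pathwise Stieltjes
integral.

We first note that, for any real constant $a$,
\begin{equation}\label{kill}
X_\infty\ge-a\quad\Longrightarrow\quad X\ge-a.
\end{equation}
Indeed, $X$ does not jump at $\xi$, and the compensator of
$I_{[\xi,\infty)}$ is $t\wedge\xi$. Thus
$$0=\PP(\xi\le T,\ X_{\xi-}<-a)=\EE\int_0^TI_{\{X_{t-}<-a\}}\,dt,$$
and \eqref{kill} follows by right continuity. It remains to prove that
$X\ge0$ implies $X=0$.

Fix $y>0$ and put $u=e^{-y}$, $B=\{\ell>y\}$. Let $\theta$ be the first
$t\in B$ with $H_t\Delta\Gamma_t>u$. By \eqref{spread},
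\begin{equation}\label{theta}
\PP(\theta<\infty)\le y|B|+\PP(\Delta X_t>1\text{ for some }t\in B)\to0,
\qquad y\to\infty.
\end{equation}
Here we used \eqref{ell} and the fact that $B$ decreases to the empty set.

Let $p=H/(u+X_-)$. Then $1+p\Delta\Gamma>0$, and so $p\ge-1$
$d\PP\,dt$-a.e. Moreover,
$$\log(1+X_t/u)=\sum_{s\le t}\log(1+p_s\Delta\Gamma_s)-\int_0^tp_sb(s)\,ds.$$
For $t\in[0,1]$ with $t<\theta$ the right-hand side is at most $1+L_t$, where
\begin{align*}
L_t={}&\sum_{s\le t,\ s\notin B}\log(1+p_s^+\Delta\Gamma_s)
-\int_{[0,t]\setminus B}p_s^+b(s)\,ds\\
&+\frac1u\sum_{s\le t,\ s\in B}H_s^+\Delta\Gamma_s\,I_{\{H_s\Delta\Gamma_s\le u\}}.
\end{align*}
The process $L$ does not jump at $\theta$, so $L^\theta\ge-1$. On $B$ its
drift rate is at most $1$, by \eqref{spread}. Outside $B$ we use the
inequality $\log(1+z)\le\ell+\log(1+zb)$ for $z=p^+$. It bounds the drift
rate by
$$\int_0^z\frac{\log(1+v)}v\,dv-zb\le1+\log^2(1+z)-zb\le c_0+2\ell^2,$$
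where $c_0=1+\sup_{v\ge0}(2\log^2(1+v)-v)<\infty$. Put
$g=c_0+2\ell^2I_{\{\ell\le y\}}$. By Lemma 1, with the sets $\{|p|\le m\}$,
the process $1+L^\theta_t+\int_t^1g\,ds$, $0\le t\le1$, is a non-negative
supermartingale. It dominates $\log(1+X/u)$ before $\theta$. For
$\varepsilon>u$ the maximal inequality yields
$$\PP\Bigl(\sup_{t<\theta}X_t>\varepsilon\Bigr)\le
\frac{1+\int_0^1g\,ds}{y+\log\varepsilon}\le
\frac{1+c_0+4\int_0^yv\,|\{\ell>v\}|\,dv}{y+\log\varepsilon}.$$
By \eqref{ell} this tends to $0$ as $y\to\infty$. Together with
\eqref{theta} we get $X=0$, which proves \eqref{NA}.

The price process $t\wedge T$ admits an obvious arbitrage. For it, as for $S$,
a measure $\QQ\ll\PP$ is a $\sigma$-martingale measure on
$(\sigma,\rho]\subset[0,T]$ exactly when \eqref{none} holds. So no criterion
which uses only these measures can characterize \eqref{NA} for all bounded
semimartingales. By Theorem 1, the process $S$ does admit an arbitrage with
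free disposal.
\vspace{0.7pc}

A small modification answers the closing question of \cite{RS06}.

\vspace{0.7pc}
{\bf Example 2.} Nothing happens before time $1$, when the price jumps by a
symmetric sign $\eta=\pm1$. If $\eta=-1$, it then stays constant. If $\eta=1$,
its further increments are those of an independent copy of Example 1. Every
terminal gain has the form
$$X_\infty=h\eta+I_{\{\eta=1\}}X'_\infty,$$
where $h$ is a constant and $X'$ is an integral in the market of Example 1.
By \eqref{kill}, the inequality $X_\infty\ge-a$ forces $|h|\le a$. For $a=0$
this reduces \eqref{NA} to Example 1. For $a=1$ it shows that
$f=I_{\{\eta=-1\}}$ satisfies $\EE(fx)\le1/2$ on $C_1$. So $f$ has a majorant
in the polar $C^\circ$ taken in $(L^\infty)^*$.

On the other hand, any $g\in C^\circ\cap L^1$ is non-negative and vanishes on
$\{\eta=1\}$ by Example 1. Since $\pm\eta\in C$, we have $\EE(g\eta)=0$, and
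so $g=0$. Thus, for one bounded asset satisfying \eqref{NA},
$$(f+L^1_+)\cap C^\circ=\emptyset,\qquad
(f+(L^\infty)^*_+)\cap C^\circ\ne\emptyset.$$
\vspace{0.2pc}

The last example shows that transfinite families are needed in Theorem 1.

\vspace{0.7pc}
{\bf Example 3.} Fix a countable ordinal $\kappa\ge1$ and a strictly
increasing family $(t_\alpha)_{\alpha\le\kappa}$ in $[0,1]$, continuous at
limit ordinals, with $t_0=0$. For $\alpha<\kappa$ choose dates
$t_\alpha<t_{\alpha,1}<t_{\alpha,2}<\dots$ increasing to $t_{\alpha+1}$. Let
$\eta_\alpha$, $\alpha<\kappa$, be independent non-degenerate
$\{0,1\}$-valued variables, all equal to $1$ with positive probability. Given
these variables, let $\varepsilon_{\alpha,k}$ be independent signs with mean
$\eta_\alpha/2$. The filtration reveals $\varepsilon_{\alpha,k}$ at time
$t_{\alpha,k}$. By the law of large numbers, $\eta_\alpha$ is
$\F_{t_{\alpha+1}-}$-measurable. Put
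$$E_\alpha=\{\eta_\beta=1\text{ for all }\beta<\alpha\},\qquad
S_t=\sum_{t_{\alpha,k}\le t}w_{\alpha,k}I_{E_\alpha}\varepsilon_{\alpha,k},$$
where the weights $w_{\alpha,k}>0$ are summable. Then $S$ is bounded.

Let $\QQ_\alpha=\PP(\,\cdot\,|E_\alpha\setminus E_{\alpha+1})$ for
$\alpha<\kappa$, and $\QQ_\kappa=\PP(\,\cdot\,|E_\kappa)$. The density of
$\QQ_\alpha$ reaches zero at the first time $t_{\beta+1}$ for which
$\eta_\beta$ contradicts the conditioning. It does not jump there, because
$\eta_\beta$ is $\F_{t_{\beta+1}-}$-measurable. Under $\QQ_\alpha$ we have
$\sigma_\alpha=t_\alpha$, and all later jumps of $S$ are fair. So these
measures form a lexicographic martingale measure of length $\kappa+1$.

No shorter one exists. For an arbitrary lexicographic martingale measure we
show by induction that $\QQ_\alpha(E_{\alpha+1})=0$ for each of its indices
$\alpha<\kappa$. If this holds for $\beta<\alpha$, then
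$\tau(\QQ_\beta)\le t_{\beta+1}$ on $E_{\beta+1}$, so
$\sigma_\alpha\le t_\alpha$ on $E_\alpha$. By (b), the variables
$I_{E_\alpha}\varepsilon_{\alpha,k}$, $k\ge1$, are
$\QQ_\alpha$-martingale differences, and their averages tend to $0$
$\QQ_\alpha$-a.s. On $E_{\alpha+1}$ they tend to $1/2$, so this event is
$\QQ_\alpha$-null. Since $\PP(E_\kappa)>0$, condition (a) requires a length
of at least $\kappa+1$.
\vspace{0.7pc}

One question is left open. By Theorem 1, the markets which satisfy
\eqref{NA} and have no lexicographic martingale measure are exactly those
which satisfy \eqref{NA} and are not viable on the right. Theorem 2 and
Example 1 show that the small jumps decide whether this can happen. We do not
know a necessary and sufficient condition for it in terms of the
characteristics.

\end{document}
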